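# Virtual classes compose; perfect obstruction theories do not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a quasi-projective scheme with a perfect obstruction theory and a map to a smooth variety. Gholampour showed that the fibres acquire perfect obstruction theories after passing to an affine bundle, and he deduced a Chern class formula for their virtual cycles. We show that the affine bundle cannot be omitted: a fibre may have no perfect, or even semi-perfect, obstruction theory of the expected rank. We then give a weaker structure which always exists on the fibre itself and is closed under composition. It extends Gholampour's formula to all separated Deligne–Mumford stacks, to singular bases, and to semi-perfect obstruction theories. It also shows that functoriality of virtual pullbacks needs no compatible triple.

## 1. Results

**Conventions.** Stacks are algebraic, quasi-separated and of finite type over $\mathbb C$. A *DM stack* is a separated Deligne–Mumford stack. A *variety* is an integral quasi-projective scheme. An *alteration* is a proper, surjective, generically finite morphism from a variety. Cycles have rational coefficients, and restrictions of complexes are derived.

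A *perfect obstruction theory* (p.o.t.) for $L\in D^{\le0}_{\rm coh}(X)$ is a map $E\to\tau_{\ge-1}L$ that is bijective on $h^0$ and surjective on $h^{-1}$, with $E$ perfect of amplitude $[-1,0]$ and of constant rank. For a morphism $f$ we take $L$ to be the cotangent complex $L_f$.

### 1.1. Previous results

Let $M$ be a quasi-projective scheme with a p.o.t. $F$, and let $\pi:M\to B$ be a morphism to a smooth variety. Let $i:C\to B$ be a flat morphism from a smooth variety onto a smooth subvariety. Put $M_C=M\times_BC$ and $N=i^*T_B-T_C$. Gholampour [G, Theorem 2.11] constructs a p.o.t. on an affine bundle over $M_C$ and obtains
$$i^![M]^{\rm vir}=\{c(N-F^\vee)\cap c_F(M_C)\}_{\operatorname{rk}F-\operatorname{rk}N},\tag{1}$$
where $c_F$ is Fulton's class.

This rests on Siebert's formula [S, Theorem 4.6], which needs a smooth embedding or a global presentation; see also [PT, Appendix C]. Siebert remarks that a theory of Segre classes for cone stacks would extend $c_F$ to arbitrary schemes.

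The general functoriality theorems [BF, KKP, M, Q, KP] assume a compatible triple of obstruction theories. The version in [L] for the semi-perfect theories of Chang and Li [CL] also assumes compatibility. In the different setting of Calabi–Yau fourfolds, [BKLT] dispenses with compatibility for smooth morphisms, assuming the resolution property.

### 1.2. New results

**Theorem 1.** *Every morphism $X\to W$ from a DM stack to a pure-dimensional stack has a canonical class $s(X/W)\in A_*(X)$, the Segre class of its intrinsic normal cone. If $X$ is closed in a DM stack $A$ that is smooth over $W$, then $s(X/W)=c(T_{A/W})\cap s(X,A)$.*

Thus $c_F(X):=s(X/\operatorname{Spec}\mathbb C)$ extends Fulton's class to all DM stacks.

A *covering sieve* on a DM stack $X$ is a class $\mathcal T$ of varieties over $X$ with two properties:

- any variety over a member of $\mathcal T$ is in $\mathcal T$;
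- every variety over $X$ has an alteration in $\mathcal T$.

A *virtual bundle* $\xi$ of rank $r$ is a covering sieve together with rank $r$ classes $\xi_T\in K^0(T)$, for $T\in\mathcal T$, compatible with pullback along all $X$-morphisms. We allow the sieve to shrink. Virtual bundles can be added, dualized and pulled back, and every perfect complex of constant rank defines one.

**Definition.** A virtual bundle $\xi$ is a *weak obstruction theory* for $L$ if, for every affine $T$ in some covering sieve, $L|_T$ has a p.o.t. $E$ with $[E]=\xi_T$. No relation between these p.o.t.'s is required.

Let $f:X\to Y$ be a morphism with $X$ a DM stack, and let $\xi$ be a virtual bundle of rank $r$ on $X$. For an integral closed substack $W\subset Y$, put $X_W=X\times_YW$ and
$$f^!_\xi[W]=\{c(-\xi^\vee)\cap s(X_W/W)\}_{\dim W+r}.\tag{2}$$
We use the same formula after any base change $Y'\to Y$ for which $X\times_YY'$ is a DM stack. For $Y$ a point we write $[X]^{\rm vir}=f^!_\xi[Y]$.

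**Theorem 2.**

*(a) Weak obstruction theories are stable under base change. If $\xi$ is one for $f$, then $f^!_\xi$ kills principal divisors and commutes with representable proper pushforward and flat pullback.*

*(b) Let $X\xrightarrow fY\xrightarrow gZ$ have weak obstruction theories $\xi$ and $\eta$, with $X,Y$ DM stacks and $Z$ any stack. Then $\xi+f^*\eta$ is a weak obstruction theory for $gf$, and*
$$(gf)^!_{\xi+f^*\eta}=f^!_\xi\circ g^!_\eta .$$

*(c) A p.o.t. $E$ for $f$ is a weak obstruction theory, and (2) is Manolache's virtual pullback of $[W]$.*

*(d) A semi-perfect obstruction theory defines a weak one, which depends only on $\Omega_f$ and the obstruction sheaf. Formula (2) gives the virtual cycle of Chang and Li.*

Part (d) includes almost perfect obstruction theories, since these are semi-perfect [KS, Proposition 3.3]. Gholampour's theorem now takes the following form.

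**Theorem 3.** *Let $\pi:M\to B$ and $i:C\to B$ be morphisms of DM stacks. Let $M$ have a weak (for example, perfect or semi-perfect) obstruction theory $\xi$ of rank $v$.*

*(a) Suppose $i$ has a weak obstruction theory $\eta$; for example, $i$ is lci and $\eta=L_i$. Then $\xi+\eta$ is a weak obstruction theory on $M_C$ itself, and*
$$[M_C]^{\rm vir}=i^!_\eta[M]^{\rm vir}=\{c(-\xi^\vee-\eta^\vee)\cap c_F(M_C)\}_{v+\operatorname{rk}\eta}.$$

*(b) Suppose $B$ is smooth of dimension $n$. Then $\xi-\pi^*\Omega_B$ is a weak obstruction theory for $\pi$, and $\pi^![B]=[M]^{\rm vir}$. For any pure-dimensional $C$ and any $i$,*
$$\pi^![C]=\{c(\pi^*T_B-\xi^\vee)\cap s(M_C/C)\}_{v-n+\dim C}.$$
*This equals $i^![M]^{\rm vir}$ when $i$ is lci.*

Formula (1) is a special case of (a). In (a) there is no quasi-projectivity, embedding, resolution property or flatness hypothesis, and $B$ and $C$ may be singular.

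**Corollary 4.** *(a) With $X,Y,Z$ as in Theorem 2(b), let $E_f,E_g,E_{gf}$ be any p.o.t.'s for $f,g,gf$. Suppose $[E_{gf}]=[E_f]+f^*[E_g]$ in $K$-theory, or merely that both sides have the same rank and Chern classes. Then $(gf)^!=f^!g^!$ on cycles of $Z$.*

*(b) The virtual class of a perfect or semi-perfect obstruction theory on a DM stack $X$ depends only on $X$ and the isomorphism class of the sheaf $\mathrm{Ob}|_{X_{\rm red}}$.*

Finally, "weak" cannot be strengthened to "perfect" or "semi-perfect" in the conclusions of Theorems 2(b) and 3.

**Theorem 5.** *There is a reduced projective scheme $M$, with two smooth components meeting transversally, a p.o.t. of rank $5$, and a morphism $\pi:M\to\mathbb P^1$, with the following properties. The fibre $M_0$ is connected and $i_0^![M]^{\rm vir}\ne0$ in $A_4(M_0)$, but $M_0$ has no semi-perfect obstruction theory of rank $\ge4$.*

*In particular, neither $M_0$ nor $\pi$ has a p.o.t. of rank $4$, so the affine bundle in [G] cannot be omitted.*

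Here $M_0\to M$ and $M\to\operatorname{Spec}\mathbb C$ have p.o.t.'s of ranks $-1$ and $5$, while their composite has none of rank $4$.

For quasi-projective schemes with genuine p.o.t.'s, the composition formula can also be obtained by Gholampour's method. The general statements above and the counterexample are, to my knowledge, new.

The proofs borrow several ideas. Lifting maps over affine schemes comes from [G], where the use of affine bundles is credited to Thomas. Descent along alterations follows [Ki, CL]. The double deformation argument follows [V, K1, KKP, M]. Diagonalizing a complex by blowing up appears in [HL].

## 2. Standard facts

For any stack, $Z_*$ denotes the group of cycles. A *principal divisor* is the divisor of a nonzero rational function on an integral closed substack. For a DM stack, $A_*$ is $Z_*$ modulo principal divisors [V]. Our constructions on Artin stacks use only cycles.

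**(F1)** Every integral DM stack has an alteration [LMB, 16.6.1]. Every variety $T$ has an affine bundle $\widetilde T\to T$ with $\widetilde T$ affine [J]. Pullback of Chow groups to an affine bundle is bijective [K2, Corollary 2.5.7].

**(F2)** The abelian cone stack $\mathfrak N(L)=h^1/h^0(L^\vee)$ commutes with base change. A map $L\to L'$ that is bijective on $h^0$ and surjective on $h^{-1}$ induces a closed embedding $\mathfrak N(L')\subset\mathfrak N(L)$ [BF, §2]. The map $L_f|_{X'}\to L_{f'}$ for a base change $f':X'\to Y'$ of $f$ is of this kind.

The intrinsic normal cone $\mathfrak C_f$ is closed in $\mathfrak N_f=\mathfrak N(L_f)$. We therefore have maps
$$\sigma:Z_k(Y')\to Z_k(\mathfrak N_f|_{X'}),\qquad [W]\mapsto[\mathfrak C_{X_W/W}].$$
This formula also holds for pure-dimensional $W$ that are not integral, and $\sigma$ commutes with representable proper pushforward and flat pullback. These are local identities of cycles. They reduce to closed embeddings, for which see the proofs of [F, Lemma 4.2 and Proposition 4.2].

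**(F3)** For $g:Y\to Z$ with $Y$ a DM stack, there is a flat deformation space $\mathcal D_g\to\mathbb A^1$ and a map $j:Y\times\mathbb A^1\to\mathcal D_g$. Over $\mathbb G_m$ this map is $g\times1$. Over $0$ it is the vertex $Y\to\mathfrak C_g$. See [K2, M, Q]. Moreover $\mathfrak N_j\cong\mathfrak N_g\times\mathbb A^1$, by [KKP, Proposition 1] applied to $Y=Y\to Z$.

**(F4)** For a function $t$ on a stack, set $t\cdot[V]=\operatorname{div}(t|_V)$ if $t|_V\ne0$, and $t\cdot[V]=0$ otherwise. If $s,t$ are nonzero functions on an integral stack $\mathcal D$, then
$$t\cdot(s\cdot[\mathcal D])-s\cdot(t\cdot[\mathcal D])$$
is a sum of principal divisors on substacks of $\{s=t=0\}$ [K1]. Explicitly, on the normalization the divisors of the tame symbols $\pm s^{\operatorname{ord}_Vt}/t^{\operatorname{ord}_Vs}|_V$ sum to zero as $V$ runs over the prime divisors. This identity is smooth-local, so it holds on stacks.

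## 3. Segre classes of cone stacks

**Lemma 6.** *Let $\mathcal T$ be a covering sieve on $X$ and let $\mathfrak N$ be a stack over $X$. Let $\lambda_T:Z_*(\mathfrak N_T)\to A_*(T)$, for $T\in\mathcal T$, be homomorphisms commuting with proper pushforward. They extend uniquely to homomorphisms $\lambda:Z_*(\mathfrak N_{X'})\to A_*(X')$, for all DM stacks $X'$ over $X$, commuting with representable proper pushforward.*

*Proof.* Let $W\subset\mathfrak N_{X'}$ be integral. Choose an alteration $p:T_1\to X'$ of the closure of its image, with $T_1\in\mathcal T$. Choose a component $W_1$ of $W\times_{X'}T_1$ dominating $W$. Then
$$p_*[W_1]=d_1[W],\qquad d_1>0.\tag{3}$$
This forces the definition $\lambda[W]=d_1^{-1}p_*\lambda_{T_1}[W_1]$.

Now let $q:T_2\to X'$ be proper with $T_2\in\mathcal T$. Let $W_2\subset\mathfrak N_{T_2}$ be integral with image $W$, and write $q_*[W_2]=d_2[W]$ with $d_2\ge0$. By generic flatness, some component $W_3$ of $W_1\times_WW_2$ dominates both factors. It pushes forward to $e_1[W_1]$ and to $e_2[W_2]$, where $e_2>0$ and $e_1d_1=e_2d_2$.

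The scheme $T_1\times_{X'}T_2$ is finite over $T_1\times T_2$. So the closure of the image of $W_3$ in it is a variety in $\mathcal T$, proper over both $T_i$. Pushing $\lambda[W_3]$ forward in the two ways gives
$$e_2\,q_*\lambda_{T_2}[W_2]=e_1\,p_*\lambda_{T_1}[W_1]=e_2d_2\,\lambda[W].$$
Hence $\lambda q_*=q_*\lambda_{T_2}$, and in particular $\lambda$ is well defined. By (3), every cycle is a sum of such pushforwards. Compatibility with all representable proper maps follows. ∎

We use the following consequence twice. Suppose that on every DM stack over a member of $\mathcal T$ there is a formula that extends $\lambda_T$ and commutes with pushforward and flat pullback. By uniqueness, the formula computes $\lambda$ there. Then $\lambda$ commutes with every flat pullback $u^*$: write a cycle as a sum of terms $p_*\alpha$ and use $u^*p_*=p'_*u'^*$ in the fibre square.

First take $\mathfrak N=X$ and $\lambda_T=c(\xi_T)\cap-$. The extension kills principal divisors, because they lift along alterations. This defines the operator $c(\xi)$ on Chow groups for every virtual bundle $\xi$. It is multiplicative in $\xi$ and commutes with pushforward and flat pullback.

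Next let $N=\operatorname{Spec}\operatorname{Sym}\mathcal N$ be an abelian cone over a DM stack $X$. Let $q:\mathbb P(N\oplus1)\to X$ be its projective completion and put $h=c_1(\mathcal O(1))$. For any cycle $\beta$ on $N$, not necessarily conical, with closure $\bar\beta$, define
$$\hat s(\beta)=q_*\sum_{m\ge0}h^m\cap\bar\beta .$$
This commutes with representable proper pushforward and flat pullback in $X$. It is unchanged by embedding $N$ in a larger abelian cone. For a vector bundle $K$ of rank $e$ we have
$$c(K)\cap\hat s(\beta\times_XK)=\hat s(\beta).\tag{4}$$
To see this, let $\beta=[W]$ and let $J$ be the closure of $W\times_XK$ in $\mathbb P(N\oplus K\oplus1)$. The tautological section of $K(1)$ is regular on $J$, with zero scheme $\overline W$. So $[\overline W]=\sum_jc_j(K)h^{e-j}\cap[J]$. Also $q_*(h^m\cap[J])=0$ for $m<e$, by dimension. These two facts give (4).

A *presentation* of $L$ is a map $F^0\to\tau_{\ge-1}L$ from a vector bundle that is surjective on $h^0$. Its cone is $\mathcal N[1]$ for a coherent sheaf $\mathcal N$. Then $\tau_{\ge-1}L\cong[\mathcal N\to F^0]$ and $\mathfrak N(L)=[N/F_0]$, where $F_0=(F^0)^*$. Presentations exist on every variety. For a cycle $\alpha$ on $\mathfrak N(L)$ with pullback $\alpha_N$ to $N$, put
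$$s(\alpha)=c(F_0)\cap\hat s(\alpha_N).\tag{5}$$

**Proposition 7.** *For DM stacks $X'$ over $X$ there are unique homomorphisms $s:Z_*(\mathfrak N(L)_{X'})\to A_*(X')$ that commute with representable proper pushforward and are given by (5) whenever a presentation exists. They commute with flat pullback and are unchanged by the embeddings $\mathfrak N(L')\subset\mathfrak N(L)$ of (F2). If $E=[E^{-1}\to E^0]$ is a complex of vector bundles, then on $\mathfrak N(L\oplus E)$,*
$$s(\alpha\times_X\mathfrak N(E))=c(E^\vee)\cap s(\alpha).\tag{6}$$

*Proof.* We first show that on a variety $T$, (5) does not depend on the presentation. It suffices to compare $F^0$ with $F^0\oplus G^0$, where $G^0$ is a second presentation. The associated sheaves fit into an exact sequence
$$0\to\mathcal N\to\mathcal N'\to G^0\to0.$$
By (F1) we may pull back to $\widetilde T$, where this sequence splits. Then $N'=N\times G_0$ and $\alpha_{N'}=\alpha_N\times G_0$, so (4) applies.

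Lemma 6 and the remark after it now give existence, uniqueness and compatibility with flat pullback. By (3), the last two assertions can be checked on varieties. There a presentation of $L$ is also one of $L'$, which gives the first. The second is (4) for the presentation $F^0\oplus E^0$. ∎

*Proof of Theorem 1.* Put $s(X/W)=s[\mathfrak C_{X/W}]$. If $X\subset A$ with $A$ smooth over $W$, then $\Omega_{A/W}|_X$ is a presentation. The pullback of $\mathfrak C_{X/W}$ is the normal cone $C_{X/A}$, so (5) gives the stated formula. ∎

For any virtual bundle $\xi$ of rank $r$ and any $k$-cycle $\alpha$ on $\mathfrak N(L)$, put
$$\gamma_\xi(\alpha)=\{c(-\xi^\vee)\cap s(\alpha)\}_{k+r}.$$
Then $f^!_\xi=\gamma_\xi\circ\sigma$. Both $\gamma_\xi$ and $f^!_\xi$ commute with representable proper pushforward and flat pullback, whether or not $\xi$ is a weak obstruction theory.

## 4. Weak obstruction theories

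Whether $\xi$ is a weak obstruction theory for $L$ depends only on the cone stack $\mathfrak N(L)$. Indeed, over a variety two presentations of the same abelian cone stack are dominated by their fibre product [BF, §1], so they define quasi-isomorphic complexes.

**Lemma 8.** *Let $L'\to L\to L''\to L'[1]$ be an exact triangle with $L',L,L''\in D^{\le0}_{\rm coh}(X)$. If $\xi'$ and $\xi''$ are weak obstruction theories for $L'$ and $L''$, then $\xi'+\xi''$ is one for $L$.*

*Proof.* Work on an affine $T$ in both sieves, and choose p.o.t.'s $E',E''$ with the given classes. They are complexes of projective modules in degrees $-1,0$. Their structure maps therefore lift to the untruncated complexes $L'|_T$ and $L''|_T$.

The cone of $E'\to L'|_T$ lies in degrees $\le-2$, while $E''[-1]$ is a complex of projectives in degrees $0,1$. Hence the composite $E''[-1]\to L''|_T[-1]\to L'|_T$ lifts to $E'$.

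Let $E$ be the cone of this lift. It is perfect of amplitude $[-1,0]$, with class $\xi'_T+\xi''_T$. Completing to a morphism of triangles gives a map $E\to L|_T$. By the long exact sequences, it is bijective on $h^0$ and surjective on $h^{-1}$. ∎

Suppose that over some $T\in\mathcal T$ there is a p.o.t. $E=[E^{-1}\to E^0]$ consisting of vector bundles, with $[E]=\xi_T$. Write $E^\vee=[E_0\to E_1]$. Then $E^0$ is a presentation, and $N\subset E_1$. Over $T$ and all its closed subschemes,
$$\gamma_\xi(\alpha)=\{c(E_1)\cap\hat s(\alpha_N)\}_{k+r}=0^!_{E_1}(\alpha_N).\tag{7}$$
The second equality is [F, Proposition 3.3]. It says that $0^!_{E_1}\beta=q_*(c_{\rm top}(\mathcal U)\cap\bar\beta)$, where $\mathcal U$ is the universal quotient bundle on $\mathbb P(E_1\oplus1)$, and we have $c(\mathcal U)=c(E_1)/(1-h)$.

**Lemma 9.** *Let $\xi$ be a weak obstruction theory for $L$.*

*(i) $\gamma_\xi$ kills principal divisors on $\mathfrak N(L)$.*

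*(ii) Let $t$ be a function on $X$ with zero locus $X_0$ and Gysin map $i_0^!$. Then $\gamma_\xi(t\cdot\alpha)=i_0^!\gamma_\xi(\alpha)$ in $A_*(X_0)$.*

*Proof.* In the notation of (3), for a rational function $\rho$ on $W$ we have
$$p_*\operatorname{div}(\rho|_{W_1})=d_1\operatorname{div}\rho,\qquad p_*(t\cdot[W_1])=d_1\,t\cdot[W].$$
This is [F, Proposition 1.4], applied smooth-locally. So we may replace $X$ by some $T\in\mathcal T$, and then by $\widetilde T$ using (F1). Now (7) applies. Flat pullback to $N$ preserves principal divisors and commutes with $t\cdot$. The map $0^!_{E_1}$ respects rational equivalence and commutes with $i_0^!$. ∎

### Proof of Theorem 2(a)

Stability under base change follows from (F2). Pushforward and pullback were treated in §3. It remains to treat principal divisors.

Let $W$ be an integral stack over $Y$ with $X_W$ a DM stack. Let $t$ be a nonconstant function on $W$, with zero locus $W_0$. We claim that
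$$f^!_\xi[W_0]=i_0^!f^!_\xi[W]\quad\text{in }A_*(X_{W_0}).\tag{8}$$
Let $\mathcal D$ be the deformation space of $X_W\to W$, with parameter $s$. It is integral, and $s\cdot[\mathcal D]=\sigma[W]$. Apart from components inside $\{s=0\}$, the cycle $t\cdot[\mathcal D]$ is the sum of the deformation spaces of the components of $W_0$, with their multiplicities. Thus $s\cdot(t\cdot[\mathcal D])=\sigma[W_0]$.

By (F4), $\sigma[W_0]-t\cdot\sigma[W]$ is a sum of principal divisors on $\mathfrak N_f|_{X_{W_0}}$. Applying $\gamma_\xi$ and Lemma 9 gives (8).

Now let $\rho$ be a nonconstant rational function on an integral $W$, and let $\Gamma\subset W\times\mathbb P^1$ be the closure of its graph. Then $\operatorname{div}\rho$ is the pushforward of $[\Gamma_0]-[\Gamma_\infty]$. By (8), both $f^!_\xi[\Gamma_0]$ and $f^!_\xi[\Gamma_\infty]$ have image $c_1(\mathcal O_{\mathbb P^1}(1))\cap f^!_\xi[\Gamma]$ in $A_*(X_\Gamma)$. Hence $f^!_\xi\operatorname{div}\rho=0$. ∎

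### Proof of Theorem 2(b)

Put $\zeta=\xi+f^*\eta$. It is a weak obstruction theory for $gf$, by Lemma 8 and the cotangent triangle. After base change, it suffices to prove the identity on $[Z]$ with $Z$ integral. Let $e:X\to Y\to\mathfrak N_g$ be $f$ followed by the vertex.

*Step 1: $(gf)^!_\zeta[Z]=e^!_\zeta[\mathfrak C_g]$.*

By (F3), $\eta$ is a weak obstruction theory for $j:Y\times\mathbb A^1\to\mathcal D_g$. By Lemma 8, $\zeta$ is one for the composite $\phi:X\times\mathbb A^1\to\mathcal D_g$. Apply (8) to $\phi$ and the fibres of $\mathcal D_g$ over $1$ and $0$. This gives
$$(gf)^!_\zeta[Z]=i_1^!\phi^!_\zeta[\mathcal D_g],\qquad e^!_\zeta[\mathfrak C_g]=i_0^!\phi^!_\zeta[\mathcal D_g].$$
The maps $i_0^!,i_1^!:A_*(X\times\mathbb A^1)\to A_*(X)$ coincide, which proves Step 1.

*Step 2: $e^!_\zeta\alpha=f^!_\xi\gamma_\eta(\alpha)$ for every cycle $\alpha$ on $\mathfrak N_g$.*

Both sides commute with proper pushforward and flat pullback in $Y$. By (3) and (F1), we may replace $Y$ by an affine variety $T$ on which $L_g|_T$ has a p.o.t. $E=[E^{-1}\to E^0]$ of class $\eta_T$. We replace $X$ by $X_T$.

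Regard $\alpha$ as a cycle on $\mathfrak E=[E_1/E_0]\supset\mathfrak N_g|_T$, and $e$ as a map to $\mathfrak E$. This does not change (2). The zero section $T\to\mathfrak E$ has cotangent complex $E$, so $\zeta$ is a weak obstruction theory for $e$ by Lemma 8.

Let $u:E_1\to\mathfrak E$ and $p:\mathfrak E\to T$ be the projections, and let $\beta$ be a cycle representing $\gamma_\eta(\alpha)$. By (7), $u^*\alpha$ and $u^*p^*\beta$ are rationally equivalent on $E_1$. By part (a), $e^!_\zeta\alpha$ and $e^!_\zeta p^*\beta$ have the same pullback to $X\times_{\mathfrak E}E_1=E_0|_X$. This is a vector bundle over $X$, so the two classes are equal.

It remains to show that $e^!_\zeta[\mathfrak E_V]=f^!_\xi[V]$ for a subvariety $V\subset T$. The projection $\mathfrak E_V\to V$ splits the cotangent triangle of $X_V\to V\to\mathfrak E_V$, and under this splitting
$$\mathfrak C_{X_V/\mathfrak E_V}=\mathfrak C_{X_V/V}\times_V\mathfrak E_V .$$
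Locally this is the identity $C_{X/A\times\mathbb A^n}=C_{X/A}\times\mathbb A^n$. By (6),
$$s(X_V/\mathfrak E_V)=c(E^\vee)\cap s(X_V/V).$$
Since $c(-\zeta^\vee)c(E^\vee)=c(-\xi^\vee)$ and $\dim\mathfrak E_V=\dim V-\operatorname{rk}E$, formula (2) gives the claim.

Taking $\alpha=[\mathfrak C_g]$ in Step 2 completes the proof. ∎

### Proof of Theorem 2(c)

A p.o.t. $E$ is a weak obstruction theory on the sieve of all varieties over $X$. Manolache's pullback of $[W]$ is $0^!_{\mathfrak E}\sigma[W]$, where $\mathfrak E=\mathfrak N(E)$.

The map $0^!_{\mathfrak E}$ commutes with pushforward along proper maps from varieties, as these are projective. Over a variety, $E$ has a global resolution, so $0^!_{\mathfrak E}=\gamma_E$ by (7). By (3), they agree over $X$. ∎

## 5. Semi-perfect theories: proof of Theorem 2(d)

Put $L=L_f$ and $\Omega=h^0(L)$. A semi-perfect obstruction theory consists of p.o.t.'s $E_a$ on the charts of an étale cover, together with descent data gluing the sheaves $h^1(E_a^\vee)$ to a sheaf $\mathrm{Ob}$. It satisfies the following condition, which is equivalent to the $\nu$-equivalence of [CL, §2].

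$(*)$ At every closed point $x$, the surjection $\mathrm{Ob}(x)^*\to h^{-1}(L|_x)$ is independent of the chart.

We assume that the rank is constant.

**The virtual bundle.** Write $\Omega_T$ and $\mathrm{Ob}_T$ for the ordinary pullbacks to $T$. Let $\mathcal T$ consist of the varieties $T$ over $X$ on which every Fitting ideal of $\Omega_T$ is zero or invertible. Fitting ideals commute with base change and can be blown up, so $\mathcal T$ is a covering sieve.

For $T\in\mathcal T$, the differential of $E_a|_T$ is locally diagonalizable. Indeed, some entry generates the ideal of all entries; clear its row and column, and repeat. So $E_a|_T$ is locally a sum of copies of $\mathcal O$, of $\mathcal O[1]$, and of complexes $[\mathcal O\xrightarrow{d_k}\mathcal O]$ with nonzerodivisors $d_1\mid d_2\mid\cdots$.

It follows that $\Omega_T$ has projective dimension $\le1$. Also $V_T=\mathcal Hom(\mathrm{Ob}_T,\mathcal O_T)$ is locally free, and it equals $h^{-1}(E_a|_T)$ in each chart. Define
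$$\xi_T=[\Omega_T]-[V_T]\in K^0(T).\tag{9}$$

Let $u:T'\to T$ be a morphism in $\mathcal T$. Pulling back the triangle $V_T[1]\to E_a|_T\to\Omega_T$ gives, in each chart, an exact sequence
$$0\to u^*V_T\to V_{T'}\to L_1u^*\Omega_T\to0.\tag{10}$$
The first map is the canonical one. By the diagonal form, $L_1u^*\Omega_T$ is locally free, and its fibre at a closed point $t$ injects into $h^{-1}(\Omega_T\otimes^L\mathbb C(t))$. On fibres, the second map is therefore determined by the composite
$$V_{T'}(t)\to\mathrm{Ob}(t)^*\to h^{-1}(L|_t)\to h^{-1}(\Omega_T\otimes^L\mathbb C(t)).$$
This is independent of the chart by $(*)$. As $T'$ is reduced, (10) is a global exact sequence. Hence
$$u^*\xi_T=[\Omega_{T'}]-[L_1u^*\Omega_T]-[u^*V_T]=\xi_{T'}.$$

**It is a weak obstruction theory.** Let $T\in\mathcal T$ be affine and put $H=h^{-1}(L|_T)$. Since $\operatorname{Ext}^2(\Omega_T,H)=0$, we have
$$\tau_{\ge-1}(L|_T)\cong\Omega_T\oplus H[1].$$
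In particular, $H(t)$ injects into $h^{-1}(L|_t)$. The charts give local surjections $V_T\to H$, and by $(*)$ these agree on all closed fibres.

Let $H'\subset H$ be the subsheaf of sections vanishing in every closed fibre. It is the degree one part of the nilradical of $\operatorname{Sym}H$, so it is coherent and commutes with étale base change. The local surjections glue to a map $V_T\to H/H'$. Since $V_T$ is projective, this lifts to a map $V_T\to H$, which is surjective by Nakayama's lemma. Thus $\Omega_T\oplus V_T[1]$ is a p.o.t. of class $\xi_T$.

**Comparison of cycles.** Let $W$ be a component of $\mathfrak C_f$. Let $p:T\to X$ be an alteration of degree $d$ of the closure of its image, with $T\in\mathcal T$. Let $\alpha$ be the sum of the components of $W\times_XT$ that dominate $T$, so that $p_*\alpha=d[W]$.

The bundle $Q=V_T^*$ is a quotient of $\mathrm{Ob}_T$, and equals it generically. So $\alpha$ generically defines a cycle in $Q$; let $\alpha_Q$ be its closure. Chang and Li [CL, §3] intersect the preimage of $\alpha_Q$, in a bundle surjecting onto $\mathrm{Ob}_T$, with the zero section. Their contribution of $W$ is therefore $d^{-1}p_*0^!_Q\alpha_Q$.

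On $\widetilde T$, the p.o.t. just constructed has $\mathfrak E=\mathfrak N(\Omega_{\widetilde T})\times Q$. Over a dense open set, $H'=0$ and the smooth map $\mathfrak E\to Q$ is a gerbe. There $\alpha$ is the pullback of $\alpha_Q$. Taking closures, this holds everywhere. By (7) and (F1), $\gamma_\xi(\alpha)=0^!_Q\alpha_Q$. So $\gamma_\xi[W]$ equals the contribution above. ∎

## 6. Proofs of Theorem 3 and Corollary 4

For Theorem 3(a), the map $M_C\to M$ inherits $\eta$ by base change. Apply Theorem 2(b) to $M_C\to M\to\operatorname{Spec}\mathbb C$ and use (2). When $i$ is lci and $\eta=L_i$, Theorem 2(c) identifies $i^!_\eta$ with the refined Gysin map.

For (b), apply Lemma 8 to the triangle $L_M\to L_\pi\to\pi^*\Omega_B[1]$. This shows that $\xi-\pi^*\Omega_B$ is a weak obstruction theory for $\pi$, and the displayed formula is (2). Theorem 2(b) for $M\to B\to\operatorname{Spec}\mathbb C$ gives $\pi^![B]=[M]^{\rm vir}$.

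If $i$ is lci, the two factorizations of $M_C\to B$ give the same weak obstruction theory. Hence $i^!\pi^![B]=\pi^!i^![B]=\pi^![C]$. ∎

Corollary 4(a) follows from Theorem 2(b) and (c), since (2) involves only the rank and Chern classes of $\xi$. Corollary 4(b) follows from (2) and (9), since every variety over $X$ factors through $X_{\rm red}$. ∎

**Remark.** If the DM stacks involved are algebraic spaces, Theorems 1, 2(a)–(c) and 3 hold with integer coefficients. One requires all alterations to be birational, which Chow's lemma permits. Then $d_1=e_2=1$ in Lemma 6, and no division occurs.

## 7. Proof of Theorem 5

### 7.1. Construction

Let $S$ be an abelian surface. Choose $a,b\in H^1(S,\mathcal O_S)$ with $b\cup a\ne0$. Represent them by cocycles $a_{ij},b_{ij}$ on an affine cover $\{S_i\}$.

Glue the schemes $S_i\times\mathbb A^5$, with coordinates $(x,y,z,u_i,v_i)$, by
$$u_i=u_j+a_{ij}\,y,\qquad v_i=v_j+b_{ij}\,z.\tag{11}$$
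The result $A^\circ$ is a vector bundle over $S$ of total dimension $7$, with global functions $x,y,z$. Identify $S$ with its zero section. On $Y^\circ=\{y=z=0\}=S\times\mathbb A^3$ the coordinates $u,v$ are global, so $\rho=xuv$ is a function there.

Take a projective compactification of $A^\circ$ whose boundary is a Cartier divisor. On the closure of $Y^\circ$, the pencil defined by $\rho$ has its base scheme in the boundary. Blow up the compactification along this subscheme. Then take a log resolution that is an isomorphism over $A^\circ$ [Ko, Theorem 10.45].

We obtain a smooth projective $A\supset A^\circ$ in which the boundary and the closures $D,D_y,D_z$ of $\{x=0\},\{y=0\},\{z=0\}$ form a simple normal crossing divisor. Then $Y=D_y\cap D_z$ and $D\cap Y$ are smooth and have no component in the boundary. The function $\rho$ extends to a morphism $Y\to\mathbb P^1$ that vanishes on $D\cap Y$.

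Let $M=D\cup Y$. It is the zero scheme of the section $(s_xs_y,\,s_xs_z)$ of $\mathcal O(D+D_y)\oplus\mathcal O(D+D_z)$, where $s_x,s_y,s_z$ are the equations of the three divisors. So $M$ has the standard p.o.t. of a zero locus, of rank $5$, which maps to the full cotangent complex [BF, §6].

Define $\pi:M\to\mathbb P^1$ to be $0$ on $D$ and $\rho$ on $Y$. In the $i$-th chart of $A^\circ$, the fibre $M_0$ has ideal
$$I=(xy,\ xz,\ xu_iv_i).\tag{12}$$

A general fibre of $\rho$ is irreducible, since it contains $S\times\{xuv=t\}$ as a dense open set. So all fibres of $\rho$ are connected, and $M_0=D\cup\rho^{-1}(0)$ is connected.

For general $t$, the fibre $M_t$ lies in $Y\setminus D$, where $M$ is smooth of dimension $5$. Thus $i_t^![M]^{\rm vir}=[M_t]$, which has positive degree. The degree does not depend on $t$, so $i_0^![M]^{\rm vir}\ne0$.

### 7.2. The obstruction sheaf is locally forced

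Suppose $M_0$ has a semi-perfect obstruction theory of rank $r\ge4$. Let $p\in S$ be a closed point. The ideal (12) lies in $\mathfrak m_p^2$, and its three generators are minimal.

In an étale chart near $p$, represent the p.o.t. by a chain map
$$[E^{-1}\to E^0]\longrightarrow[I/I^2\to\Omega_A|_{M_0}]$$
with $E^{-1},E^0$ free and with differential vanishing at $p$. Bijectivity on $h^0$ makes $E^0\to\Omega_A|_{M_0}$ an isomorphism near $p$. Together with surjectivity on $h^{-1}$, this makes $E^{-1}\to I/I^2$ surjective.

Hence $7-r=\operatorname{rk}E^{-1}\ge3$, so $r=4$. Lifts of the generators (12) form a basis of $E^{-1}$ near $p$, and $\mathrm{Ob}$ is the cokernel of their Jacobian matrix. On $D=\{x=0\}$ only the $x$-derivatives survive.

So $\mathcal Q=\mathrm{Ob}|_D$ is a coherent sheaf on $D$ which, étale locally near every point of $S$, is isomorphic to
$$\operatorname{coker}\big(\mathcal O\xrightarrow{\ w_i\ }\mathcal O^3\big),\qquad w_i=(y,\ z,\ u_iv_i)^{\mathsf T}.$$
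We show that no such sheaf exists.

### 7.3. The local models do not glue

Complete $D$ along $S$. Étale schemes lift uniquely over nilpotent thickenings. So, after refining $\{S_i\}$ to a finite affine étale cover, the completion of $\mathcal Q$ over
$$R_i=\mathcal O(S_i)[[y,z,u_i,v_i]]$$
is isomorphic to $R_i^3/R_iw_i$. Write $\mathfrak m$ for the ideal of $S$, and $R_{ij}$ for the corresponding ring over $S_{ij}=S_i\times_SS_j$.

Lift the transition isomorphisms to $3\times3$ matrices $g_{ij}$ over $R_{ij}$. They are invertible, because $w_i\equiv0$ modulo $\mathfrak m$. They satisfy $g_{ij}w_j=\lambda_{ij}w_i$ with $\lambda_{ij}$ a unit. Put $G_{ij}=\lambda_{ij}^{-1}g_{ij}$. Using the cocycle condition, we obtain
$$G_{ij}w_j=w_i,\qquad G_{ij}G_{jk}=\mu_{ijk}G_{ik}+w_i\,h_{ijk},\tag{13}$$
for units $\mu_{ijk}$ and row vectors $h_{ijk}$.

By (11), $u_iv_i=a_{ij}v_i\,y+b_{ij}u_j\,z+u_jv_j$. The first equation of (13) therefore says that each row of
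$$G_{ij}-\begin{pmatrix}1&0&0\\0&1&0\\a_{ij}v_i&b_{ij}u_j&1\end{pmatrix}$$
is a syzygy of the regular sequence $(y,z,u_jv_j)$. These syzygies are generated by
$$(z,-y,0),\qquad(u_jv_j,0,-y),\qquad(0,u_jv_j,-z).$$
Hence $G_{ij}\equiv1$ modulo $\mathfrak m$, and for some $c_{ij}\in\mathcal O(S_{ij})$,
$$(G_{ij})_{32}\equiv b_{ij}u_j-c_{ij}y\pmod{\mathfrak m^2}.$$

Reducing the second equation of (13) modulo $\mathfrak m$ gives $\mu_{ijk}\equiv1$. Now take its $(3,2)$ entry modulo $\mathfrak m^2$. The third entry of $w_i$ lies in $\mathfrak m^2$, so
$$(b_{ij}u_j-c_{ij}y)+(b_{jk}u_k-c_{jk}y)=b_{ik}u_k-c_{ik}y.$$
Substituting $u_j=u_k+a_{jk}y$ and $b_{ik}=b_{ij}+b_{jk}$ gives
$$b_{ij}\,a_{jk}=c_{ij}+c_{jk}-c_{ik}.$$
The left side is a Čech cocycle representing $b\cup a$, and the right side is a coboundary. This contradicts $b\cup a\ne0$.

So $M_0$ has no semi-perfect obstruction theory of rank $\ge4$. A p.o.t. of rank $4$ for $\pi$ would restrict to one on $M_0$, so none exists. ∎
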